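\documentclass[11pt,a4paper,aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\cmsq}{\,{\rm cm}^2}
\newcommand{\deff}{\delta_{\rm eff}}
\newcommand{\sSI}{\sigma_{\rm SI}}
\newcommand{\sLZ}{\sigma_{\rm LZ}}
\newcommand{\mN}{\mathcal{N}}

\begin{document}

\title{A direct detection floor from the first-order electroweak phase transition in the complex singlet extension to the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a first-order electroweak phase transition (EWPT) bounds the dark matter (DM) scattering rate from below in the complex singlet extension to the Standard Model (cxSM).
We work with tree-level amplitudes and the high-temperature potential, and use no parameter scan.
A barrier in the potential forces the two Higgs exchange diagrams to interfere constructively, and it also limits the DM annihilation rate.
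If the pseudoscalar $A$ is a thermal relic that makes up all of the DM, the LZ limit then excludes $60\GeV\le M_A\le5\TeV$, resonances included.
This holds for a second CP-even scalar between $65\GeV$ and $1\TeV$, with no bound assumed on the quartic couplings.
For a light second scalar and a singlet quartic coupling $d_2\le20$, even a subdominant $A$ is excluded from $125\GeV$ to about $2\TeV$.
This range contains the ``nightmare'' benchmark proposed for LISA.
A fifteenfold improvement of the limit would cover all heavier masses in the same regions.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) accounts neither for the baryon asymmetry of the Universe nor for dark matter (DM).
Electroweak baryogenesis~\cite{KRS} needs a strongly first-order electroweak phase transition (SFOEWPT), whereas the SM has a crossover~\cite{KLRS}.
The complex singlet extension (cxSM)~\cite{Barger} bears on both problems.
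The real part of the singlet can produce a tree-level barrier, and the imaginary part $A$ is stable.
Moreover, the scattering of $A$ on nucleons can be suppressed by a cancellation, either when the linear term $a_1$ vanishes~\cite{GLT} or when the two CP-even scalars are degenerate~\cite{ACM}.

Chen, Li, Wu and Bian~\cite{CLWB} scanned the $\mathbb Z_2$ breaking cxSM for DM masses up to $2\TeV$.
They found points with an SFOEWPT that pass the relic density and XENON1T constraints.
Most of these can be probed at future $e^+e^-$ colliders.
Some of the remaining ``nightmare'' points~\cite{CMY} give gravitational waves (GW) visible at LISA, and all sampled points lie within the reach of future direct detection (DD) experiments.

A tension between the SFOEWPT and DD has been noticed several times.
It was seen in the scans of Ref.~\cite{CRS} and, with more general couplings, of Ref.~\cite{Alanne}.
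For $a_1=0$ the transition is not of first order~\cite{KR}.
Cho, Idegawa and Senaha~\cite{CIS} showed that the degenerate-scalar cancellation needs a small portal coupling, while the SFOEWPT needs a sizable one.
Their benchmarks nevertheless survived at $M_A\simeq62.5\GeV$ and $2\TeV$, and similar benchmarks remain in use~\cite{CISu,THI}.
For a heavy second scalar, Ref.~\cite{ZCRZ} found SFOEWPT points below the projected XENONnT sensitivity.
To our knowledge, no lower bound on the DD signal has been derived for $a_1\neq0$.
It has therefore been unclear whether a finer scan could always find points that escape.

In this work, we derive two such bounds and compare them with the LZ limit~\cite{LZ}.
The first, Eq.~\eqref{eq:floor1}, holds for all masses and for any DM production mechanism.
The second, Eq.~\eqref{eq:floor2}, applies to the cross section rescaled by the thermal relic density.
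Both require only that the transition be of first order, so they hold whatever its strength and GW signal.

Section~\ref{sec:model} sets up the model.
In Sec.~\ref{sec:EWPT}, we obtain the constraints from the vacuum and from the phase transition.
The two bounds are derived in Sec.~\ref{sec:DM}.
Section~\ref{sec:results} gives the excluded regions and the limits of our analysis, and we conclude in Sec.~\ref{sec:conclusion}.

\section{The complex singlet extension to the SM}
\label{sec:model}

\subsection{The Higgs potential and the mass spectrum}

We follow the notation of Ref.~\cite{CLWB}.
With $\Phi=(0,h/\sqrt2)^T$, $\mathbb S=(S+iA)/\sqrt2$ and $R\equiv S^2+A^2$, the tree-level potential is
\begin{equation}
V_0=\frac{\mu^2}{2}h^2+\frac\lambda4h^4+\frac{\delta_2}{8}h^2R+\frac{d_2}{16}R^2+\frac{b_2+b_1}{4}S^2+\frac{b_2-b_1}{4}A^2+\sqrt2a_1S\,.
\end{equation}
Stability requires $\lambda>0$, $d_2>0$ and $\delta_2>-2\sqrt{\lambda d_2}$.
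We take the global minimum at $(h,S,A)=(v,v_s,0)$, with $v=246\GeV$ and $v_s>0$.
A nonzero $a_1$ must then be negative, since otherwise $S\to-S$ would lower the energy.
It is convenient to define
\begin{equation}
m_0^2\equiv-\frac{\sqrt2a_1}{v_s}>0\,,\qquad \mu_h^2\equiv2\lambda v^2\,,\qquad
\eta\equiv\frac{4\lambda d_2}{\delta_2^2}\,,\qquad \epsilon\equiv\frac{\delta_2vv_s}{2\mu_h^2}\,.
\end{equation}
The DM mass and the CP-even mass matrix are
\begin{equation}
M_A^2=m_0^2-b_1\,,\qquad
\mathcal M^2=\begin{pmatrix}\mu_h^2&\epsilon\mu_h^2\\ \epsilon\mu_h^2&m_0^2+\eta\epsilon^2\mu_h^2\end{pmatrix}.
\end{equation}
The eigenstates $h_{1,2}$ have masses $M_1=125\GeV$ and $M_2$, and mixing angle $\theta$.
In terms of these,
\begin{equation}
w\equiv\frac{\mu_h^2}{M_1^2}=\cos^2\theta+\frac{M_2^2}{M_1^2}\sin^2\theta\,,\qquad
\epsilon=\frac{(M_1^2-M_2^2)\sin\theta\cos\theta}{wM_1^2}\,,
\end{equation}
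and $\lambda=w\lambda_0$ with $\lambda_0=M_1^2/(2v^2)=0.1291$.
The determinant of $\mathcal M^2$ gives
\begin{equation}\label{eq:det}
M_2^2=w\,m_0^2\,(1-\rho^3)\,,\qquad
\rho^3\equiv\frac{(1-\eta)\epsilon^2\mu_h^2}{m_0^2}=\frac{(1-\eta)\delta_2^2v_s^2}{8\lambda m_0^2}<1\,.
\end{equation}

\subsection{The couplings of the DM candidate}

The $hAA$ and $SAA$ vertices form the vector $\bm g=g\,(1,\eta\epsilon)^T$, where $g=\delta_2v/2$.
The $hhAA$ and $SSAA$ vertices are $\delta_2/2$ and $d_2/2$.
The CP-even cubic vertices are
\begin{equation}\label{eq:cubic}
V_{hhh}=3\mu_h^2/v\,,\quad V_{hhS}=\epsilon\mu_h^2/v\,,\quad V_{hSS}=g\,,\quad V_{SSS}=3\eta\epsilon g\,.
\end{equation}
The exchange of $h_{1,2}$ with squared momentum $s$ is described by $\bm G(s)=(s-\mathcal M^2)^{-1}\bm g$, with components
\begin{equation}\label{eq:G}
G_h=\frac{g\,(s-m_0^2)}{(s-M_1^2)(s-M_2^2)}\,,\qquad
G_S=\frac{g\epsilon\,[\eta s+(1-\eta)\mu_h^2]}{(s-M_1^2)(s-M_2^2)}\,.
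\end{equation}

\section{Constraints from the vacuum and the EWPT}
\label{sec:EWPT}

\subsection{The finite-temperature effective potential}

As in Refs.~\cite{CLWB,ZCRZ}, we use the gauge-independent high-temperature potential
\begin{equation}\label{eq:VT}
V=V_0+\tfrac12\Pi_hh^2+\tfrac12\Pi_SR\,,\qquad \Pi_{h,S}=c_{h,S}T^2\,,
\end{equation}
with $c_h=(2m_W^2+m_Z^2+2m_t^2)/(4v^2)+\lambda/2+\delta_2/24$ and $c_S=(\delta_2+d_2)/12$.
We keep the $A$ direction.
Our bounds do not depend on the values of the thermal masses, provided that $\Pi_S\ge0$ for $\delta_2>0$.

Let $P=(h_P,S_P,A_P)$ be a local minimum of $V$ with $S_P>0$, and let $Q$ be any other point.
We write $\Delta X=X_Q-X_P$.
The function $V+m_0^2v_sS$ is a quadratic polynomial in $h^2$, $S^2$ and $A^2$, so its expansion around $P$ in these variables stops at second order.
Call the first-order coefficients $p_h$, $p_S$ and $p_A$.
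Since $P$ is a local minimum,
\begin{equation}
p_hh_P=p_AA_P=0\,,\qquad p_h,\,p_A\ge0\,,\qquad 2p_SS_P=m_0^2v_s\,.
\end{equation}
We thus obtain the exact identity
\begin{equation}\label{eq:identity}
V(Q)-V(P)=\mathcal F+\frac{m_0^2v_s}{2S_P}(\Delta S)^2+p_hh_Q^2+p_AA_Q^2\,,
\end{equation}
in which the last three terms are non-negative and
\begin{equation}\label{eq:F}
\mathcal F=\frac\lambda4(\Delta h^2)^2+\frac{\delta_2}{8}\Delta h^2\Delta R+\frac{d_2}{16}(\Delta R)^2
\;\ge\;-\frac{(1-\eta)\delta_2^2}{64\lambda}(\Delta R)^2\,.
\end{equation}

\subsection{The global minimum}

Set $T=0$ and let $P$ be the vacuum, so that $p_h=0$ and $p_A=M_A^2/2$.
We choose either $Q=(0,S,0)$ with $S>v_s$, for which $(\Delta S)^2\le\Delta R$, or $Q=(0,v_s,A)$.
Equation~\eqref{eq:identity} gives
\begin{equation}
0\le V(Q)-V(P)\le\frac{\lambda v^4}{4}-\Big(\frac{\delta_2v^2}{8}-\frac{m^2}{2}\Big)\Delta R+\frac{d_2}{16}(\Delta R)^2
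\end{equation}
for all $\Delta R>0$, with $m^2=m_0^2$ or $M_A^2$, respectively.
Hence
\begin{equation}\label{eq:upper}
\delta_2\le2\sqrt{\lambda d_2}+\frac{4}{v^2}\min\{m_0^2,M_A^2\}\,.
\end{equation}
The bound with $M_A$ is missed if one sets $A=0$ from the start.
For example, the benchmark BP1 of Ref.~\cite{CIS} has $\delta_2=1.69$, $d_2=1.77$ and $M_A=62.5\GeV$, while the right-hand side is $1.21$.
Its tree-level potential has a deeper minimum with $A\ne0$.

\subsection{The first-order EWPT}

At high temperature the Universe sits at a minimum with $S>0$.
This minimum cannot move through $S=0$, where $\partial V/\partial S=\sqrt2a_1\neq0$.
A first-order EWPT requires that, at some temperature, the symmetric phase $P=(0,S_P,A_P)$ with $S_P>0$ is a local minimum and some point $Q$ lies lower.
This is the only property of the transition that we use.

By Eq.~\eqref{eq:identity}, such a point has $\mathcal F<0$.
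The form $\mathcal F$ is non-negative for $|\delta_2|\le2\sqrt{\lambda d_2}$, and smaller $\delta_2$ is forbidden by stability.
Therefore
\begin{equation}\label{eq:eta}
\delta_2>2\sqrt{\lambda d_2}\,,\qquad\text{so that}\qquad 0<\eta<1\,,\quad\epsilon>0\,,\quad0<\rho<1\,.
\end{equation}
This condition is known for a $\mathbb Z_2$ symmetric real singlet~\cite{EKR}.
Here we see that neither the linear term nor the $A$ direction relaxes it.

The portal coupling must also be large compared with the scalar masses.
Subtracting the minimization conditions in $S$ at $P$ and at the $T=0$ vacuum, we find
\begin{equation}\label{eq:stat}
\frac{\delta_2v^2}{4}=m_0^2\Big(1-\frac{v_s}{S_P}\Big)+\Pi_S+\frac{d_2}{4}(R_P-v_s^2)\,.
\end{equation}
There are two cases.
\begin{itemize}
\item If $A_P\ne0$, the minimization conditions in $S$ and $A$ give $m_0^2v_s/S_P=b_1=m_0^2-M_A^2$.
The first term of Eq.~\eqref{eq:stat} then equals $M_A^2$, and $S_P>v_s$.
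\item If $A_P=0$, then $\mathcal F<0$ and $\Delta h^2\geq0$ imply $\Delta R<0$.
It follows that $|\Delta R|\le S_P^2-S_Q^2\le2S_P|\Delta S|$.
Inserting this into Eqs.~\eqref{eq:identity} and~\eqref{eq:F} gives $(1-\eta)\delta_2^2S_P^3>8\lambda m_0^2v_s$, which is $S_P>v_s/\rho$.
\end{itemize}
In both cases the last two terms of Eq.~\eqref{eq:stat} are positive, and we conclude that
\begin{equation}\label{eq:lower}
\delta_2>\frac4{v^2}\min\{M_A^2,\ (1-\rho)\,m_0^2\}\,.
\end{equation}
Related bounds for a light real singlet were given in Ref.~\cite{KRS2}.

\section{The lower bounds on the DM signal}
\label{sec:DM}

\subsection{The DM-nucleon scattering}

The spin-independent (SI) amplitude is proportional to $|G_h(0)|=gm_0^2/(M_1^2M_2^2)$, as also found in Ref.~\cite{CIS}.
The cross section is\footnote{This is the standard normalization~\cite{Cline}. It is twice the expression printed in Ref.~\cite{CLWB}, whose numerical results come from {\tt MicrOMEGAs}.}
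\begin{equation}\label{eq:sSI}
\sSI=\frac{f_N^2m_N^4\,\deff^2}{16\pi M_1^4(M_A+m_N)^2}
=2.22\times10^{-45}\cmsq\;\deff^2\Big(\frac{1\TeV}{M_A+m_N}\Big)^2\,,\qquad
\deff\equiv\frac{m_0^2}{M_2^2}\,\delta_2\,,
\end{equation}
for $f_N=0.30$ and $m_N=0.939\GeV$.
Equations~\eqref{eq:det} and~\eqref{eq:eta} give
\begin{equation}\label{eq:nocancel}
\deff=\frac{\delta_2}{w(1-\rho^3)}>\frac{\delta_2}{w}\,.
\end{equation}
The amplitude thus exceeds that of an unmixed Higgs portal with the same $\lambda$ and $\delta_2$.

The reason is the position of the zero of $G_h$.
The diagonal entries of $\mathcal M^2$ lie between its eigenvalues, and $M_1^2M_2^2/\mu_h^2<m_0^2<(\mathcal M^2)_{SS}$.
Therefore
\begin{equation}\label{eq:between}
\min\{M_1^2,M_2^2\}<m_0^2<\max\{M_1^2,M_2^2\}\,,
\end{equation}
and the two poles of $G_h$ have residues of the same sign.
\emph{Whenever the EWPT is of first order, the $h_1$ and $h_2$ diagrams interfere constructively.}
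This rules out both the cancellation of Ref.~\cite{GLT} and that of Ref.~\cite{ACM}.

We now combine Eqs.~\eqref{eq:det}, \eqref{eq:lower} and~\eqref{eq:nocancel}.
The second entry of Eq.~\eqref{eq:lower} gives $\deff>4M_2^2/[w^2v^2p(\rho)]$, where $p=(1-\rho^3)(1+\rho+\rho^2)$.
On $0<\rho<1$ this polynomial has a single maximum, $p=1.545$ at $\rho=0.558$.
Our first bound follows:
\begin{equation}\label{eq:floor1}
\boxed{\;\deff>\frac{4}{wv^2}\min\Big\{M_A^2,\ \frac{M_2^2}{1.55\,w}\Big\}\;}
\end{equation}

\subsection{The DM annihilation}

A subdominant relic can escape a DD limit if it annihilates efficiently, so we also need an upper bound on the annihilation rate.
Choose any $M_>\ge\max\{M_1,M_2\}$, $\bar w\ge\max\{w,1\}$ and $\bar\epsilon\ge\epsilon$.
We assume $M_A\ge125\GeV$ and $2M_A>M_>$, so that both poles lie below threshold and widths can be dropped.
Define
\begin{equation}
k=\frac{4M_A^2}{4M_A^2-M_>^2}\,,\qquad \zeta\ge\frac{\delta_2v^2}{8M_A^2}\,,\qquad D\ge\frac{d_2}{\bar w\,\deff}\,.
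\end{equation}
For all $s\ge4M_A^2$, Eqs.~\eqref{eq:G}, \eqref{eq:eta} and~\eqref{eq:between} imply
\begin{equation}\label{eq:Gbounds}
0<G_h\le\frac{gk}{s}\,,\qquad0<G_S\le\frac{g\bar\epsilon k^2}{s}\,,\qquad\frac{\mu_h^2}{s}\le1-\frac1k\,,\qquad\frac{g^2}{s}\le\frac{\delta_2}{2}\zeta\,.
\end{equation}
For incoming energies $E_{1,2}\ge M_A$, the annihilation rate is
\begin{equation}\label{eq:sv}
\sigma v=\frac{1}{64\pi E_1E_2}\Big[n(s)\frac{s^2G_h^2}{v^2}+\|C-X\|^2\Big]\,,\qquad
\|Z\|^2\equiv\sum_{i,j=1}^2\beta_{ij}\langle Z_{ij}^2\rangle\,.
\end{equation}
The first term describes SM final states, and the second describes $AA\to h_ih_j$.
The brackets $\langle\cdots\rangle$ denote the angular average.
The factor $\beta_{ij}\le1$ is the usual two-body phase space factor, and vanishes for a closed channel.

\emph{SM final states.}
The function $n(s)$ is the tree-level width of a SM Higgs boson of mass $\sqrt s$, in units of $s^{3/2}/(32\pi v^2)$.
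The $WW$ and $ZZ$ channels contribute at most $2$ and $1$.
The top quark contributes $3(1-\beta_t^2)\beta_t^3<0.56$, and the other fermions less than $0.01$.
The first term in Eq.~\eqref{eq:sv} is thus at most $3.6k^2(\delta_2/2)^2$.

\emph{Contact and $s$-channel diagrams.}
These form the matrix $C$, which we evaluate in the $(h,S)$ basis.
Using Eq.~\eqref{eq:cubic} and the first row of $(s-\mathcal M^2)\bm G=\bm g$, we find
\begin{equation}
C_{hh}=\frac{s+2\mu_h^2}{v}G_h\,,\quad C_{hS}=\frac{\epsilon\mu_h^2}{v}G_h+gG_S\,,\quad C_{SS}=\frac{d_2}{2}+gG_h+3\eta\epsilon gG_S\,.
\end{equation}
By Eqs.~\eqref{eq:nocancel} and~\eqref{eq:Gbounds}, each entry obeys $0<C_{ab}\le\frac12\bar w\deff\,c_{ab}$, where
\begin{equation}\label{eq:c}
c_{hh}=3k-2\,,\qquad c_{hS}=\bar\epsilon\,(k-1+k^2\zeta)\,,\qquad c_{SS}=D+\zeta\,(k+3\bar\epsilon^2k^2)\,.
\end{equation}
Since $\beta_{ij}\le1$, we have $\|C\|^2\le{\rm Tr}\,C^2$, which is independent of the basis.

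\emph{$A$ exchange.}
In the mass basis, $X_{ij}=g_ig_j[(M_A^2-t)^{-1}+(M_A^2-u)^{-1}]$.
The two denominators are $a\mp b\cos\vartheta$, where
\begin{equation}
a=\tfrac12(s-M_i^2-M_j^2)\,,\qquad a^2-b^2=M_i^2M_j^2+M_A^2s\beta_{ij}^2\,.
\end{equation}
From $\langle(a\mp b\cos\vartheta)^{-2}\rangle=1/(a^2-b^2)$ we get $\langle X_{ij}^2\rangle\le4g_i^2g_j^2/(a^2-b^2)$.
We use this in two ways.

First, the inequality of arithmetic and geometric means gives $a^2-b^2\ge4M_iM_jM_A^2\beta_{ij}$.
With the Cauchy-Schwarz inequality,
\begin{equation}
\|X\|\le\frac1{M_A}\sum_i\frac{g_i^2}{M_i}\le\frac{|\bm g|}{M_A}\big(\bm g^T\mathcal M^{-2}\bm g\big)^{1/2}\,.
\end{equation}
Here $|\bm g|^2\le g^2(1+\bar\epsilon^2)$.
Because $G_S(0)>0$, we also have $\bm g^T\mathcal M^{-2}\bm g=-\bm g\cdot\bm G(0)\le g\deff v/(2M_1^2)$.

Second, for $M_A\ge M_>$ the quantity $a^2-b^2$ grows with $s$, and at threshold it is at least $(2M_A^2-M_>^2)^2$.
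This gives $\|X\|\le2|\bm g|^2/(2M_A^2-M_>^2)$.

The two estimates take the form $\|X\|\le\frac12\bar w\deff\,\tau$, with $\tau$ equal to either of
\begin{equation}
\tau_1=4\zeta\sqrt{1+\bar\epsilon^2}\,\frac{M_A}{M_1}\,,\qquad
\tau_2=\frac{8\zeta(1+\bar\epsilon^2)M_A^2}{2M_A^2-M_>^2}\quad(M_A\ge M_>)\,.
\end{equation}
The triangle inequality now gives, at every collision energy,
\begin{equation}\label{eq:N}
\sigma v\le\bar\sigma\equiv\frac{\mN\deff^2}{256\pi M_A^2}\,,\qquad
\mN=\bar w^2\Big\{3.6k^2+\Big[\big(c_{hh}^2+2c_{hS}^2+c_{SS}^2\big)^{1/2}+\tau\Big]^2\Big\}\,.
\end{equation}

The term $D$ comes from $AA\to SS$.
In a general cxSM, this channel can deplete the relic density without affecting $\sSI$.
The first-order EWPT restricts it.
Equations~\eqref{eq:upper}, \eqref{eq:eta} and~\eqref{eq:nocancel} allow either of the choices
\begin{subequations}
\begin{align}
D&=\frac{\deff}{4\lambda_0}\,,&\zeta&=\frac{\bar w\,\deff\,v^2}{8M_A^2}\,;\label{eq:choiceA}\\
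D&=\sqrt{\frac{\bar d}{4\bar w\lambda_0}}\,,&\zeta&=\frac{\bar\delta\,v^2}{8M_A^2}\,,\qquad\bar\delta\geq2\sqrt{\bar w\lambda_0\bar d}+\frac{4M_>^2}{v^2}\,.\label{eq:choiceB}
\end{align}
\end{subequations}
The first is always valid, and the second is valid for $d_2\le\bar d$.

\subsection{The relic density}

Let $f=\Omega_Ah^2/0.12\le1$ be the fraction of the DM made of $A$.
The present yield is then $Y_\infty=4.37\times10^{-10}f\GeV/M_A$.
With $x=M_A/T$, the yield obeys~\cite{GG}
\begin{equation}
\frac{dY}{dx}=-\sqrt{\frac\pi{45}}\,\frac{g_*^{1/2}M_{\rm pl}M_A}{x^2}\langle\sigma v\rangle\,(Y^2-Y_{\rm eq}^2)\,.
\end{equation}
We take $g_*^{1/2}\le10.5$ and at most $108$ entropy degrees of freedom.
A non-relativistic species that starts in equilibrium keeps $Y\ge Y_{\rm eq}\ge1.34\times10^{-3}x^{3/2}e^{-x}$, because $Y_{\rm eq}$ decreases.
Dropping $Y_{\rm eq}^2$ and integrating from any $x_0$ onwards, we obtain
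\begin{equation}
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_0)}+\frac{3.39\times10^{19}\GeV\;M_A\bar\sigma}{x_0}\,.
\end{equation}
We choose $x_0$ such that $Y_{\rm eq}(x_0)\ge20Y_\infty$.
This gives
\begin{equation}\label{eq:relic}
f\bar\sigma\ge6.41\times10^{-11}x_0\GeV^{-2}\qquad\text{if}\qquad \frac{M_A}{f}\ge6.53\times10^{-6}x_0^{-3/2}e^{x_0}\GeV\,.
\end{equation}
The values $x_0=21$, $23$, $24$, $26$ and $28$ are allowed for $M_A/f\ge0.09$, $0.58$, $1.5$, $9.7$ and $64\TeV$, respectively.

The factor $\deff^2$ cancels between Eqs.~\eqref{eq:sSI} and~\eqref{eq:N}.
We arrive at our second bound, on the rescaled cross section:
\begin{equation}\label{eq:floor2}
\boxed{\;f\sSI\ge1.12\times10^{-46}\cmsq\times\frac{x_0}{\mN}\;}
\end{equation}

\section{Results}
\label{sec:results}

For $M_A\ge60\GeV$, we approximate the $90\%$ C.L. limit of LZ~\cite{LZ} by
\begin{equation}\label{eq:LZ}
f\sSI\le\sLZ=3\times10^{-47}\cmsq\times\frac{M_A+30\GeV}{1\TeV}\,.
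\end{equation}
This is a simple representation of the published curve, and not a fit to its tabulated values.
The bounds~\eqref{eq:floor1} and~\eqref{eq:floor2} do not depend on it.

We consider the three regions of Tab.~\ref{tab:N}.
The scan of Ref.~\cite{CLWB} has $65\GeV\le M_2\le150\GeV$ and $0\le\theta\le0.5$.
Since $\delta_2>0$ requires $M_2<M_1$ for this sign of $\theta$, all of its SFOEWPT points lie in region I.
The values of $\bar w$ and $\bar\epsilon$ for regions I and II also cover the degenerate scenario, with $|M_2-M_1|\le5\GeV$ and $|\theta|\le\pi/4$.
We include it in these regions.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|cccc|c|c|c|c|}
\hline
 &$M_2$&mixing&$\bar w$&$\bar\epsilon$&$\bar\delta$&$D$&$M_A$&$\mN\le$&floor&$\sLZ$\\
\hline\hline
I&65--125&$|\theta|\le0.5$&1&0.37&4.25&6.23&125&393&0.79&0.465\\
 & & & & & & &300&115&2.72&0.99\\
 & & & & & & &2000&44.1&7.11&6.09\\
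\hline
II&125--150&$|\theta|\le0.5$&1.102&0.17&4.87&5.93&125&504&0.62&0.465\\
 & & & & & & &300&140&2.24&0.99\\
 & & & & & & &2000&49.1&6.38&6.09\\
\hline
III&150--300&$\sin^2\theta\le0.02$&1.102&0.61&9.33&5.93&400&145&2.16&1.29\\
 & & & & & & &2000&50.4&6.22&6.09\\
\hline
\end{tabular}
\caption{Equation~\eqref{eq:N} with the choice~\eqref{eq:choiceB} and $\bar d=20$.
Masses are in GeV, and $M_>$ is the upper end of the $M_2$ range.
We use $\tau_1$ for $M_A\le300\GeV$ and $\tau_2$ above.
The floor is Eq.~\eqref{eq:floor2} with $x_0=28$.
The last two columns are in units of $10^{-47}\cmsq$.}
\label{tab:N}
\end{table}

\subsection{The pseudoscalar as all of the DM}

Here we allow regions I and II, together with any $65\GeV\le M_2\le1\TeV$ for $\sin^2\theta\le0.05$.
The latter covers the mixing allowed by the Higgs data in Ref.~\cite{ZCRZ}.
Throughout this domain, $w\le4.15$ and $M_2/w\ge65\GeV$.

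If the first entry of Eq.~\eqref{eq:floor1} is the smaller one, then $\sSI>700\,\sLZ$ for every $M_A\ge60\GeV$.
Otherwise $\deff>0.18$, and $\sSI>\sLZ$ up to $M_A=1.3\TeV$.
\emph{Thus $f=1$ is excluded for $60\GeV\le M_A\le1.3\TeV$, however the DM was produced.}
No exception arises at $M_A\simeq M_1/2$ or $M_2/2$.

For $M_2\ge250\GeV$ we have $M_2/w\ge217\GeV$.
The second entry then gives $\deff>2.0$, and the exclusion extends to $6.6\TeV$.

It remains to consider $M_2\le250\GeV$ and $1.3\TeV\le M_A\le5\TeV$, where we assume a thermal origin.
We may take $\bar w=1.15$, $\bar\epsilon=0.6$ and $M_>=250\GeV$.
For $f=1$, the limit~\eqref{eq:LZ} requires $\deff^2/M_A^2\le0.0681\TeV^{-2}$ over this range, and hence $\deff\le1.305$.
With the choice~\eqref{eq:choiceA}, we find $k<1.01$, $\zeta<10^{-3}$, $D<2.53$ and $\tau_2<0.006$.
It follows that $\mN<14.8$ and
\begin{equation}
\bar\sigma<1.26\times10^{-9}\GeV^{-2}\,.
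\end{equation}
However, Eq.~\eqref{eq:relic} with $x_0=23$ requires $\bar\sigma\ge1.47\times10^{-9}\GeV^{-2}$, a contradiction.

\emph{A first-order EWPT is therefore incompatible with $A$ being all of the thermal DM for $60\GeV\le M_A\le5\TeV$.}
No perturbativity bound was used.
In particular, this removes the solution at $2\TeV$ of Ref.~\cite{CIS}.

\subsection{The pseudoscalar as a subdominant component}

We now allow any $f\le1$ and take $d_2\le20$, the range used for this coupling in the $\mathbb Z_2$ symmetric scan of Ref.~\cite{CLWB}.
We consider $125\GeV\le M_A\le2\TeV$ in regions I and II, and $400\GeV\le M_A\le2\TeV$ in region III.

A few masses suffice to cover these intervals.
The quantities $k$, $k-1$, $3k-2$, $\zeta$, $\tau_{1,2}$ and $\sLZ$ are sums of powers of $M_A$ with positive coefficients.
They are therefore log-convex functions of $\ln M_A$.
Sums, products and positive powers preserve this property.
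For a fixed choice of $\tau$, the product $\mN\sLZ$ is thus largest at an endpoint of any interval.

Suppose that a model point satisfies the limit~\eqref{eq:LZ}.
\begin{itemize}
\item If $\deff\ge1.1\,M_A/{\rm TeV}$, then $M_A/f\ge M_A\sSI/\sLZ>70\TeV$, and we may take $x_0=28$.
Table~\ref{tab:N} shows that the floor exceeds $\sLZ$ at each endpoint.
At $300\GeV$ we have $\tau_2<\tau_1$, so that entry serves both adjacent intervals.
\item If $\deff<1.1\,M_A/{\rm TeV}$, we insert this upper bound into the choice~\eqref{eq:choiceA}.
Then $D\le2.14\,M_A/{\rm TeV}$, $\zeta\le9.2\GeV/M_A$ and $\tau_1<0.35$.
These give $\mN<32$ at both ends of each range, and hence throughout.
With $x_0=21$, the floor is $7.3\times10^{-47}\cmsq$, which exceeds $\sLZ$ up to $2\TeV$.
\end{itemize}
Both cases contradict the supposition.
\emph{These mass ranges are excluded for a thermal relic of any abundance.}

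The two GW benchmarks of Ref.~\cite{CLWB} lie in region I, at $M_A=963\GeV$ and $984\GeV$.
Their quoted nucleation temperatures and Higgs vevs fix $c_h$, and give $\delta_2\approx3$ and $1.5$.
By Eq.~\eqref{eq:eta}, they have $d_2\lesssim20$.
Both are thus excluded, including the one that was inaccessible to all future colliders.

\subsection{The future tests and the range of validity}

For $M_A>2\TeV$ and $d_2\le20$, we have $\mN\le50.4$ in all three regions and may take $x_0=24$.
Hence
\begin{equation}
f\sSI>5.3\times10^{-47}\cmsq\,.
\end{equation}
The DM mass is also bounded from above.
For $M_A\ge10\TeV$, the estimates leading to Eq.~\eqref{eq:N}, written in terms of $\delta_2\le9.33$ and $d_2\le20$, give $256\pi M_A^2\,\sigma v<805$.
Equation~\eqref{eq:relic} with $x_0=26$ then requires $M_A<25\TeV$.
A limit fifteen times stronger than Eq.~\eqref{eq:LZ} would therefore test every remaining point above $2\TeV$ in these regions.
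This is of the order of the gain planned for XLZD~\cite{XLZD}.

The dependence of the floor on $d_2$ cannot be removed.
Take $v_s\to0$ at fixed $m_0=M_2$, and let $M_A$ be large.
The annihilation rate at threshold is then given by Eq.~\eqref{eq:N} with
\begin{equation}\label{eq:asym}
\mN\to4+\frac{\eta\,d_2}{4\lambda_0}\,,
\end{equation}
while our bound tends to $4.6+\bar d/(4\lambda_0)$ for $\bar w=1$.
The two phases have depths $(\lambda v^2-\Pi_h)^2/(4\lambda)$ and $(\delta_2v^2/4-M_2^2-\Pi_S)^2/d_2$.
As $\eta\to1$ from below, they become degenerate at
\begin{equation}
T_c^2=\frac{4\lambda M_2^2}{\delta_2c_h-4\lambda c_S}\,.
\end{equation}
For $d_2=20$ and $M_2=80\GeV$, this gives $T_c=68\GeV$ and $v_c/T_c=3.0$.
The symmetric phase becomes unstable just below $T_c$, so the transition completes.
By continuity, SFOEWPT points with small $v_s$ come arbitrarily close to Eq.~\eqref{eq:asym} with $\eta=1$.

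Our results hold at the order used in Refs.~\cite{CLWB,ZCRZ}.
The effect of the gauge boson cubic term $-ETh^3$, with $E\simeq0.0096$, is easy to bound.
Write Eq.~\eqref{eq:identity} around each of the two phases at the nucleation temperature $T_n$, and add the results.
The cubic term contributes $-\frac32ET_nv_n^3$, where $v_n$ is the Higgs vev in the broken phase.
It follows that $\mathcal F\le0$ with $\lambda$ replaced by $\lambda-3ET_n/v_n$.
For $v_n/T_n\ge1$ and $\lambda\simeq\lambda_0$, this relaxes $\eta<1$ to $\eta<1.29$.
At small mixing and large $M_A$, the floor is then lowered by less than a quarter.

We have not included scalar loops beyond the thermal masses, and these can be important for $d_2\sim20$.
We have also used zero-temperature couplings during freeze-out and neglected entropy injection, which would reduce Eq.~\eqref{eq:floor2} by the dilution factor.
The endpoint at $2\TeV$ is approximate.
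It scales as $f_N^2/\sLZ$ and roughly as $1/\bar d$, and drops to about $0.9\TeV$ in region I for $\bar d=16\pi$.
The endpoint at $1.3\TeV$ scales only as $(f_N^2/\sLZ)^{1/3}$.

Finally, Eq.~\eqref{eq:floor2} does not cover $M_A<125\GeV$ or $2M_A\le M_2$, and we do not claim to exclude a subdominant $A$ there.
Equation~\eqref{eq:floor1} still limits its abundance.
In the domain of Sec.~\ref{sec:results}\,A, it gives $f<2\times10^{-3}$ for $60\GeV\le M_A\le125\GeV$.
The same limit holds for $M_2\ge300\GeV$ and $60\GeV\le M_A\le450\GeV$, the range targeted by the LHC search of Ref.~\cite{ZCRZ}.

\section{Conclusion}
\label{sec:conclusion}

We have derived lower bounds on the DD signal of the $\mathbb Z_2$ breaking cxSM from the existence of a first-order EWPT.
The barrier requires $\delta_2>2\sqrt{\lambda d_2}$.
This one inequality removes the cancellation in the scattering amplitude and limits the annihilation into singlets.

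With the LZ limit, the model cannot provide both a first-order EWPT and all of the thermal DM for masses between $60\GeV$ and $5\TeV$, for a second scalar between $65\GeV$ and $1\TeV$.
For $d_2\le20$, the region scanned in Ref.~\cite{CLWB} is excluded from $M_A=125\GeV$ to about $2\TeV$, however small the relic density.
At this order, a signal at LISA or at an $e^+e^-$ collider from the same scalar sector would thus point to one of two cases.
Either $A$ is lighter than the Higgs boson and makes up at most $0.2\%$ of the DM, or it has a mass between about $2$ and $25\TeV$ and a rescaled cross section above $5\times10^{-47}\cmsq$.

\end{document}
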